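\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\begin{document}

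\title[Newton polygons of general branched covers]{Newton polygons of general branched covers of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an arbitrary smooth projective curve in characteristic $p>0$.
We determine the $p$-rank of a general cover of $C$ of degree $n$ with enough branch points.
If $p\nmid n$, the Prym variety is ordinary.
If $p^m$ exactly divides $n$ and $m>0$, the local-local part of its $p$-divisible group is congruent modulo $p^m$ to that of the Jacobian of $C$.
For $n$ larger than the genus of $C$, we show that the Newton polygon can be as generic as this congruence allows.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with separable covers $\pi:Y\to C$ of a fixed smooth projective curve $C$ of genus $g$ in characteristic $p>0$.
The problem is to find the $p$-rank $f(Y)$ and the Newton polygon of $Y$ when the cover is general.
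We measure the failure of ordinarity by the \emph{defect} $\de(C)=g-f(C)$.
The classical result concerns $p$-groups:

\begin{theo}[Deuring--Shafarevich, see {\cite{Su}}]
\label{thm:DS}
If $\pi$ is Galois and its degree $n$ is a power of $p$, then
$f(Y)-1=n(f(C)-1)+\sum_y(e_y-1)$.
In particular, $\de(Y)\geq n\,\de(C)$.
\end{theo}

For other covers there is no such formula, and most results assume that the base is general.
The generic curve is ordinary \cite{Ko}, and so are its abelian \'etale covers \cite{Na,Zh}, but not all of its \'etale covers \cite{Ra}.
Tame cyclic covers were studied by Bouw \cite{Bo}, and Prym varieties of \'etale double covers by Ozman and Pries \cite{OP}.
The work closest to ours is \cite{CD}, which describes the $p$-rank strata of double covers of a fixed elliptic curve for $p>2$.
Here we treat every base curve, every degree and every characteristic.

We call $\pi$ \emph{simple} if each fibre contains at most one ramification point, of index $2$ and with the smallest possible different exponent ($1$ if $p>2$, and $2$ if $p=2$).
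We call it \emph{primitive} if it does not factor through a non-trivial \'etale cover of $C$.
The simple covers of degree $n\geq 2$ whose different has degree $b$ form the Hurwitz space $\sH_{n,b}(C)$.
They have $r$ branch points, where $r=b$ if $p>2$, and $r=b/2$ if $p=2$.
A component of $\sH_{n,b}(C)$ is \emph{primitive} if its geometric generic point is.
The other components reduce to this case (Remark \ref{rem:imprimitive}).

Let $\La(C)$ be the part of the first crystalline cohomology of $C$ with slopes strictly between $0$ and $1$.
This is a Dieudonn\'e module of rank $2\de(C)$.
It is \emph{polarized}, by which we mean that it carries a principal quasi-polarization.
We write $\La(Y/C)$ for the corresponding module of the Prym variety of $\pi$.
Two polarized modules are \emph{congruent modulo $p^m$} if their reductions modulo $p^m$ are isomorphic, compatibly with $F$, $V$ and the forms.
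Our main result is the following.

\begin{theo}
\label{thm}
Let $Y\to C$ be a general member of any primitive component of $\sH_{n,b}(C)$, and assume that
\begin{equation}
\label{eq:bound}
pr>n(n-1)(2g-2).
\end{equation}
Then $Y$ and $C$ have the same $a$-number. Moreover:
\begin{enumerate}
\item[(i)]
if $p\nmid n$, then the Prym variety is ordinary, so $\de(Y)=\de(C)$;
\item[(ii)]
if $p^m$ exactly divides $n$ and $m>0$, then $\de(Y)=2\de(C)$, and $\La(Y/C)$ is a polarized module congruent to $\La(C)$ modulo $p^m$.
\end{enumerate}
\end{theo}

No separable cover of degree divisible by $p$ has defect smaller than $2\de(C)$ (Proposition \ref{prop:glue}).
So for general covers, the factor $n$ of Theorem \ref{thm:DS} is replaced by the sharp factor $2$.
For $g\leq 1$, condition \eqref{eq:bound} holds on every primitive component.

In case (i) the Newton polygon of $Y$ is now known.
In case (ii) one may ask whether the congruence is the only constraint on it.
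Our second result says that this is so in large degree.
Denote by $N(C)$ the space of regular $1$-forms on $C$ killed by a power of the Cartier operator; it has dimension $\de(C)$.

\begin{theo}
\label{theo2}
Let $p^m$ exactly divide $n$, where $m>0$.
Assume that $n>\de(C)$, or that $\Sym^2N(C)\to H^0(C,\Omega_C^{\otimes 2})$ is injective.
Then, among the Newton polygons of the polarized modules congruent to $\La(C)$ modulo $p^m$, there is a lowest one, $\nu_m(C)$.
For every sufficiently large even $b$, there is a primitive component of $\sH_{n,b}(C)$ on which $\La(Y/C)$ generically has Newton polygon $\nu_m(C)$.
The Newton polygon of every primitive cover in $\sH_{n,b}(C)$ lies on or above that of the general member of this component.
\end{theo}

If $p>\de(C)$, the two theorems together cover all degrees $n$.
The answer depends on $m$ in general: there are supersingular curves of genus $3$ for which the Prym variety has the slopes $1/3$ and $2/3$ when $m=1$, and the slope $1/2$ when $m\geq 2$ (Example \ref{ex}).
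We do not determine the Newton polygon in all the remaining cases with $p\mid n$ and $n\leq\de(C)$; see Remark \ref{rem:open}.

The main step is a statement about horizontal isotropic subspaces of de Rham cohomology (Proposition \ref{prop:horizontal}).
Its proof uses no degeneration. This is why Theorem \ref{thm} holds on every primitive component, without any information on the irreducibility of Hurwitz spaces for $p\leq n$.

\medskip

\emph{Convention:}
The ground field $k$ is algebraically closed of characteristic $p>0$, and $\WW=W(k)$.
Curves are smooth, projective and connected, and covers are finite and separable, unless stated otherwise.

\section{Dieudonn\'e modules of covers}
\label{s:modules}

We recall some standard facts, for which see \cite{Oda}.
The free $\WW$-module $H^1_{\rm cris}(C/\WW)$ carries the operators $F,V$ and a perfect alternating form with
$\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma$.
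The module $\La(C)$ is the functorial direct summand on which both $F$ and $V$ are topologically nilpotent.
It is self-dual, and it is the covariant Dieudonn\'e module of the local-local part $G(C)$ of $\Pic^0(C)[p^\infty]$.

On the reduction $H^1_{\rm dR}(C)$ we have
\begin{equation}
\label{eq:exact}
\ker F=\operatorname{im}V,\qquad \ker V=\operatorname{im}F.
\end{equation}
The first of these subspaces is $H^0(C,\Omega_C)$, and $V$ acts on it as the Cartier operator $\sC$.
Hence $V\La(C)/p\La(C)=N(C)$, and the $a$-number is the dimension of $\ker F\cap\ker V$.
We call a rational $1$-form \emph{nilpotent} if it is killed by a power of $\sC$.
Since $(\Res\sC\eta)^p=\Res\eta$, a nilpotent form has no residues.

A cover $\pi:Y\to C$ of degree $n$ gives adjoint maps $\pi^*$ and $\pi_*$ between $\La(C)$ and $\La(Y)$, with $\pi_*\pi^*=n$. We have
\[
\La(Y/C)=\ker\pi_*=(\pi^*\La(C))^\perp\subset\La(Y).
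\]

\begin{lemma}
\label{lem:primitive}
The map $\pi^*:\La(C)\to\La(Y)$ is injective modulo $p$, and the trace $\Tr:N(Y)\to N(C)$ is surjective.
\end{lemma}

\begin{proof}
The kernel of $\pi^*$ modulo $p$ is stable under the nilpotent operator $F$.
If it were non-zero, it would contain a non-zero element of $\ker F$, that is, a regular form.
This is impossible because $\pi$ is separable.
By duality $\pi_*$ is surjective. Thus it maps $V\La(Y)$ onto $V\La(C)$.
\end{proof}

The lower bound for the defect follows by comparing discriminant groups, as in Nikulin's theory of lattices \cite{Ni}.

\begin{prop}
\label{prop:glue}
Let $p^m$ exactly divide $n$, where $m>0$. Then $\de(Y)\geq 2\de(C)$.
If equality holds, then $\La(Y/C)$, with the form $-\frac1n\langle\ ,\ \rangle$, is a polarized module congruent to $\La(C)$ modulo $p^m$.
\end{prop}

\begin{proof}
Put $\La_1=\pi^*\La(C)$ and $\La'=\La(Y/C)$.
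By Lemma \ref{lem:primitive}, these are saturated sublattices of the self-dual lattice $\La(Y)$, each being the orthogonal complement of the other.
The orthogonal projections therefore induce isomorphisms
\begin{equation}
\label{eq:disc}
\La_1^\vee/\La_1\;\cong\;\La(Y)/(\La_1\oplus\La')\;\cong\;\La'^\vee/\La',
\end{equation}
which commute with $F$ and $V$.
As $\pi^*$ multiplies the form by $n$, we have $\La_1^\vee=n^{-1}\La_1$.
So the modules \eqref{eq:disc} are free of rank $2\de(C)$ over $\WW/p^m$.
It follows that $\La'$ has rank at least $2\de(C)$, which is the first claim.

In case of equality we get $\La'^\vee=n^{-1}\La'$, and \eqref{eq:disc} becomes an isomorphism $x\mapsto x'$ from $\La(C)/p^m$ to $\La'/p^m$.
It is characterized by $(\pi^*x+x')/n\in\La(Y)$.
Pairing two such vectors gives $n\langle x,y\rangle+\langle x',y'\rangle\in n^2\WW$, so the isomorphism respects the forms.
\end{proof}

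\section{Bounding the defect of a general cover}
\label{s:defect}

We follow a principle which goes back to Igusa and Katz (cf.\ \cite{Ka72}): subspaces defined by Frobenius are horizontal, while the Hodge filtration moves according to the Kodaira--Spencer map.

\subsection{The Gauss--Manin connection}

Let $R$ be the different of a cover $\pi$, so that $\Omega_Y(-R)=\pi^*\Omega_C$.
The first order deformations of $\pi$, with $C$ fixed, are given by
\[
H^0(Y,\pi^*T_C/T_Y)=H^0(R,T_Y(R)|_R).
\]
There are no obstructions, since this sheaf has finite support.
Thus $\sH_{n,b}(C)$ is a smooth Deligne--Mumford stack of dimension $b$ (cf.\ \cite{Fu}).
The residue pairing identifies its cotangent space with $H^0(R,\Omega_Y^{\otimes2}|_R)$.

For the rest of this section we fix a primitive component satisfying \eqref{eq:bound}.
Let $L$ be a separable closure of the function field of an \'etale chart, and let $\pi:Y\to C_L$ be the generic cover.
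The space $H=H^1_{\rm dR}(Y/L)$ carries the Gauss--Manin connection $\nabla$, for which the cup product is horizontal.
We write $H^{1,0}=H^0(Y,\Omega_Y)$ for the Hodge filtration and $H_c$ for the conjugate filtration.
The subspace $H_c$ is horizontal \cite[\S 3]{Ka70}.
Over $\bar L$ it equals $\operatorname{im}F$, so it is isotropic.

A derivation $\partial\in\Der_k(L)$ has a unique extension $\tilde\partial$ to $L(Y)$ which kills $k(C)$.
Choose also regular extensions $\partial_i$ on the members of an affine open covering of $Y$.
Then $\theta_i=\tilde\partial-\partial_i$ is a local section of $\pi^*T_C=T_Y(R)$.
The polar parts of the $\theta_i$ form, up to sign, the tangent vector $\theta\in H^0(R,T_Y(R)|_R)$ corresponding to $\partial$.
In particular, every $\theta$ occurs.

\begin{lemma}
\label{lem:GM}
Let $\om,\om'\in H^{1,0}$.
\begin{enumerate}
\item[(a)]
We have $\langle\nabla_\partial\om,\om'\rangle=\pm\sum\Res(\theta\,\om\om')$.
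This is zero for all $\partial$ if and only if $\om\om'$ vanishes on $R$.
\item[(b)]
Write $\om=f\,dt$, with $t\in k(C)$ separating.
If $\om$ vanishes on $R$, then $\nabla_\partial\om$ is the regular form $\tilde\partial(f)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\nabla_\partial\om$ is represented by the \v Cech cocycle consisting of the forms $\Lie_{\partial_i}\om$ and the contractions of $\om$ with the fields $\partial_i-\partial_j=\theta_j-\theta_i$ (see \cite[\S 3]{Ka70}).
Its image in $H^1(\sO_Y)$ is thus given, up to sign, by the polar parts of the functions $\om(\theta_i)$.
Serre duality gives (a).

In case (b) the functions $\om(\theta_i)$ are regular.
Modifying the cocycle by their coboundary, we obtain the global form
$\Lie_{\partial_i}\om+d(\om(\theta_i))=\Lie_{\tilde\partial}\om=\tilde\partial(f)\,dt$.
\end{proof}

\subsection{Horizontal subspaces}

For a primitive simple cover, the inertia groups are generated by transpositions, and together they generate a transitive group.
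The monodromy group is therefore the full symmetric group.
Hence the complement of the diagonal in $Y\times_CY$ is geometrically irreducible.
We denote its smooth projective model, over an algebraically closed field, by $Z$.
It has degree $n(n-1)$ over $C$.

\begin{prop}
\label{prop:horizontal}
Let $M\subset H$ be a horizontal isotropic subspace such that, over $\bar L$, we have $V(M)\subset\pi^*H^0(\Omega_C)$.
Then
\[
M\cap H^{1,0}\subset\pi^*H^0(\Omega_C).
\]
\end{prop}

\begin{proof}
Put $E=M\cap H^{1,0}$ and let $\om\in E$.
Since $\nabla_\partial\om\in M$, we have $\langle\nabla_\partial\om,\om\rangle=0$ for all $\partial$.
By Lemma \ref{lem:GM} (a), $\om^2$ vanishes on $R$.

We claim that $\om$ itself vanishes on $R$.
For $p>2$ this is clear, as $R$ is reduced.
For $p=2$, we get an expansion $\om=(a_1z+a_2z^2+\dots)dz$ over $\bar L$ at each ramification point.
The form $\sC\om=(a_1^{1/2}+\dots)dz$ is a pull-back by assumption, so it vanishes at this point. Hence $a_1=0$, as claimed.

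Now fix a ramification point $y$, with local involution $\tau$.
Choose $t\in k(C)$ such that $t-t(y)$ is a local parameter at $\pi(y)$.
For $\om=f\,dt\in E$, the function $f$ is regular at $y$ by the claim.
We next show that
\begin{equation}
\label{eq:order}
\ord_y(f-\tau f)\geq p.
\end{equation}
For $p=2$, this holds for every regular function, because the different exponent is $2$.

For $p>2$, the point $y$ is $L$-rational. Put $x=t(y)\in L$, and take the formal parameter $z$ with $z^2=t-x$.
Then $\tau z=-z$ and $\tilde\partial z=-\partial(x)/2z$.
Since every polar part $\theta$ occurs, we can choose $\partial$ with $\partial(x)\neq0$.
By Lemma \ref{lem:GM} (b) and the horizontality of $M$, the space $E$ is stable under $f\,dt\mapsto\tilde\partial(f)\,dt$.
If no odd power of $z$ occurs in any of the functions $f$, there is nothing to prove.
Otherwise let $j$ be the smallest odd exponent which occurs, say in a term $az^j$ of $f$ with $a\neq 0$.
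The coefficient of $z^{j-2}$ in $\tilde\partial(f)$ is $-ja\,\partial(x)/2$, and it vanishes by minimality.
Thus $p\mid j$, which proves \eqref{eq:order}.

Finally regard $\om$ as a section of $\pi^*\Omega_C$.
The difference of its pull-backs under the two projections $Z\to Y_{\bar L}$ is a section of a line bundle of degree $n(n-1)(2g-2)$.
Each of the $r$ ramification points gives a point of $Z$, through the branch $z\mapsto(z,\tau z)$.
There the section vanishes to order at least $p$, by \eqref{eq:order}.
By \eqref{eq:bound} it is zero.
So $\om$ takes the same value on all sheets, and it descends to a regular form on $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

The $p$-rank and the $a$-number are constant on a dense open subset, so we may compute them for the generic cover over $\bar L$.

Apply Proposition \ref{prop:horizontal} to $M=H_c$.
It says that every regular form on $Y$ killed by $\sC$ comes from $C$.
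Hence the $a$-numbers agree.
If $p\nmid n$, then $\La(Y)=\pi^*\La(C)\oplus\La(Y/C)$.
The second summand has $a$-number zero, so it vanishes.
This proves (i).

Assume that $p\mid n$.
Let $D_0\subset H$ be the $L$-span of $\pi^*(\La(C)/p)$.
It is horizontal because $C$ is constant, and isotropic because $\pi^*$ multiplies the form by $n$.
Consequently
\[
M=D_0+(H_c\cap D_0^\perp)
\]
is horizontal and isotropic.
Moreover $V(M)=V(D_0)$ consists of pull-backs, so Proposition \ref{prop:horizontal} applies to $M$.

Extend scalars to $\bar L$ and put
\[
D=\La(Y)/p,\qquad D_1=D\cap D_0^\perp,\qquad Q=D_1/D_0.
\]
Condition \eqref{eq:exact} says that the periodic complex with differentials $F$ and $V$ is acyclic.
It holds for $D$, and for $D_0$ by Lemma \ref{lem:primitive}.
Hence it holds for $D/D_0$, for the dual module $D_1$, and finally for $Q$.

Suppose that $Q\neq 0$. As $F$ and $V$ are nilpotent and $FV=VF=0$, some non-zero $q\in Q$ is killed by both.
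By \eqref{eq:exact}, we can represent $q$ both by $Vy$ and by $Fy'$, with $y,y'\in D_1$.
Then $Vy$ is a regular form, and
\[
Vy\in Fy'+D_0\subset M.
\]
By Proposition \ref{prop:horizontal}, $Vy$ is a pull-back.
Since it lies in $D$, it lies in $D_0$.
This contradicts $q\neq0$.

Thus $D_0=D_1$ is Lagrangian in $D$, that is, $\de(Y)=2\de(C)$.
Proposition \ref{prop:glue} gives the congruence in (ii).
\qed

\section{Newton polygons}
\label{s:Newton}

In this section $p^m$ exactly divides $n$, with $m>0$, and we put $\de=\de(C)$.
A primitive simple cover with $\de(Y)=2\de$ will be called \emph{minimal}.
For such a cover, the trace induces an isomorphism
\begin{equation}
\label{eq:U}
U(Y):=N(Y)/\pi^*N(C)\;\xrightarrow{\ \sim\ }\;N(C).
\end{equation}
Indeed, it is surjective by Lemma \ref{lem:primitive}, and both sides have dimension $\de$.
Since pull-backs vanish on $R$, multiplication of forms gives a map
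\[
\mu_Y:\Sym^2U(Y)\longrightarrow H^0(R,\Omega_Y^{\otimes2}|_R).
\]

\subsection{Plan of the proof}

The components of $\sH_{n,b}(C)$ and their generic Newton polygons do not change under algebraically closed extensions of $k$.
We may therefore enlarge $k$ whenever this is convenient.
We shall prove Theorem \ref{theo2} in three steps:
\begin{enumerate}
\item[1.]
find a minimal cover whose nilpotent forms satisfy no quadratic relation on $Z$ (Lemmas \ref{lem:rank} and \ref{lem:quadric});
\item[2.]
add branch points to make $\mu_Y$ injective (Proposition \ref{prop:mu});
\item[3.]
deduce that the deformations of this cover realize the lowest Newton polygon (Proposition \ref{prop:versal}).
\end{enumerate}

\subsection{Adding branch points}
\label{ss:nodes}

Let $Y\to C$ be either a primitive simple cover or the disjoint union of $n$ copies of $C$.
Choose distinct points $x_1,\dots,x_s\in C$ outside the branch locus, and points $P_i\neq Q_i$ above each $x_i$.
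Let $Y_0$ be the nodal curve obtained by identifying $P_i$ with $Q_i$. We assume that it is connected.
If $t$ is a local parameter at $x_i$, the completed ring of the node is $k[[t]][u]/(u^2-tu)$.
We deform it over $k[[\eps]]$ to $u^2-tu+\eps=0$, that is, to
\begin{equation}
\label{eq:node}
t=u+v,\qquad uv=\eps.
\end{equation}
On the other sheets above $x_i$, and above $C\setminus\{x_1,\dots,x_s\}$, we take the trivial deformation.
Modulo each power of $\eps$ these pieces glue uniquely, because they are \'etale over $k((t))$.
Grothendieck's existence theorem then yields a finite flat cover
$\sY\to C\times\Spec k[[\eps]]$.

Its geometric generic fibre $Y'$ is a smooth connected curve, and the cover $Y'\to C$ is simple.
Each node contributes $2$ to the degree of the different, which is given there by $u=v$.
The cover is also primitive.
Indeed, a connected \'etale cover $C'$ of $C$ is defined over $k$.
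A $C$-morphism $Y'\to C'$ extends to the normal surface obtained from $\sY$ by a finite base change, and so gives a $C$-morphism $Y\to C'$.
This forces $C'=C$.

Starting from $n$ copies of $C$, we find primitive components for every even $b\geq 2n-2$.
By Theorem \ref{thm}, minimal covers exist.
This already proves Theorem \ref{theo2} for $\de=0$, so we assume from now on that $\de>0$.

Suppose that $Y$ is minimal.
For $e\gg0$, let $\sN$ be the kernel of the $e$-th power of the relative Cartier operator on $H^0(\sY,\om_{\sY/k[[\eps]]})$.
As the kernel of a linear map of free modules, $\sN$ is a direct summand. Its rank is $\de(Y')$.
Its reduction consists of nilpotent forms. These have no residues at the nodes, so they belong to $N(Y)$.
Since $\de(Y')\geq2\de$ by Proposition \ref{prop:glue}, we conclude that
\begin{equation}
\label{eq:N}
Y'\text{ is minimal}\qquad\text{and}\qquad \sN/\eps\sN=N(Y).
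\end{equation}

Fix a separating function $t\in k(C)$.
For $\om=f\,dt\in N(Y)$, consider the rational function
\[
\varphi_\om(P,Q)=f(P)-f(Q)
\]
on $Z$. It depends only on the class of $\om$ in $U(Y)$.
If $\varphi_\om=0$, then $f\in k(C)$ and $\Tr\om=0$.
So $\om\mapsto\varphi_\om$ is injective on $U(Y)$, by \eqref{eq:U}.
We always choose the $x_i$ such that $t-t(x_i)$ is a local parameter, and in local computations we take $t(x_i)=0$.

The next lemma is an algebraic form of the first order plumbing formula (cf.\ \cite[Ch.~III]{Fay}).

\begin{lemma}
\label{lem:expansion}
Let $\tilde\om\in\sN$ lift $\om\in N(Y)$, and put $c_i=\varphi_\om(P_i,Q_i)$.
\begin{enumerate}
\item[(a)]
On the curve $u=v$ through the $i$-th node, we have
$\tilde\om=(c_iu+O(u^2))\,du/u$.
\item[(b)]
Away from the nodes, write $\tilde\om\equiv\om+\eps\om'$ modulo $\eps^2$.
Then $\om'$ is a nilpotent rational form on $Y$.
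Its polar parts are $c_i\,dt/t^2$ at $P_i$ and $-c_i\,dt/t^2$ at $Q_i$, and it has no other poles.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:node}, we have $du/u=dt/(u-v)$.
Let $P_i$ lie on the branch $v=0$. Since $\om=f\,dt$ is regular on both branches,
\[
\tilde\om=\bigl(f(P_i)u-f(Q_i)v+h\bigr)\frac{du}{u}
\qquad\text{with } h\in(u,v)^2\subset k[[u,v]].
\]
This gives (a).
Along the branch of $P_i$ we have $v\equiv\eps/t$ and $u\equiv t-\eps/t$ modulo $\eps^2$.
Hence the coefficient of $\eps$ in
\[
\frac{\tilde\om}{dt}=f(P_i)+c_i\frac{v}{u-v}+\frac{h}{u-v}
\]
is $c_i/t^2+O(1/t)$.
The same computation at $Q_i$ gives $-c_i/t^2+O(1/t)$.
Elsewhere the deformation is trivial, so $\om'$ is regular there.
The relative Cartier operator is linear in $\eps$, so $\om'$ is nilpotent.
In particular it has no residues, and the terms in $1/t$ vanish.
\end{proof}

\subsection{Linear and quadratic relations}

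For a minimal cover, let $\Sigma(Y)\subset k(Y)$ be the $k(C)$-vector space spanned by $1$ and the functions $\om/dt$, for $\om\in N(Y)$.
Its dimension is at most $\de+1$.

\begin{lemma}
\label{lem:rank}
If $n>\de$, then, after enlarging $k$, there is a minimal cover with $\dim\Sigma(Y)=\de+1$.
\end{lemma}

\begin{proof}
Among the minimal covers over all algebraically closed extensions of $k$, choose one for which $\rho=\dim\Sigma(Y)$ is maximal.
We may assume that it is defined over $k$.
Let $\om_j=f_j\,dt$, for $1\leq j\leq\de$, represent a basis of $U(Y)$.
Suppose that $\rho\leq\de$. Then there is a relation
\begin{equation}
\label{eq:relation}
h_0+h_1f_1+\dots+h_\de f_\de=0,\qquad h_j\in k(C),
\end{equation}
with $h_1,\dots,h_\de$ not all zero.
The functions $\varphi_{\om_j}$ on the irreducible curve $Z$ are linearly independent over $k$.
So, for all but finitely many $(P,Q)\in Z$, the constants $c_j=\varphi_{\om_j}(P,Q)$ satisfy
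\begin{equation}
\label{eq:nonzero}
\textstyle\sum_j c_jh_j\neq0\quad\text{in } k(C).
\end{equation}

Let $x\in C$ be general, and let $P\neq Q$ be any two points above it.
Apply \S\ref{ss:nodes} to this single pair, and lift $\om_j$ to $\tilde f_j\,dt\in\sN$.
Let $A$ be the local ring of $C\times\Spec k[[\eps]]$ at the generic point of the special fibre.
The elements $1,\tilde f_1,\dots,\tilde f_\de$ define a map from $A^{\de+1}$ to the free $A$-module $\sO_\sY\otimes A$.
It has rank $\rho$ modulo $\eps$, and generic rank at most $\rho$ because $Y'$ is minimal.
As $A$ is a discrete valuation ring, the cokernel is free. Hence the relation \eqref{eq:relation} lifts to $A$.
Taking the coefficient of $\eps$ in the lifted relation, we obtain
\[
\textstyle\sum_j h_j\,\om_j'/dt\in\Sigma(Y),
\]
with $\om_j'$ as in Lemma \ref{lem:expansion} (b).

Choose $l$ with $c_l\neq 0$, and put $\eta=\om_l'/c_l$.
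Each form $\om_j'-c_j\eta$ is regular and nilpotent, so it lies in $N(Y)$.
By \eqref{eq:nonzero}, it follows that $\eta/dt\in\Sigma(Y)$.
The function $(t-t(x))^2\eta/dt$ is regular above $x$. It takes the value $1$ at $P$, the value $-1$ at $Q$, and the value $0$ at the other points of the fibre.

Now $\Sigma(Y)$ defines a subbundle of $\pi_*\sO_Y$ of rank $\rho$.
We have shown that its fibre at $x$, a subspace of $k^n$, contains all vectors with coordinate sum zero.
It also contains the vector of values of $f_1$.
The coordinate sum of the latter is $(\Tr f_1)(x)$, which is non-zero by \eqref{eq:U}.
Therefore $\rho=n>\de$, a contradiction.
\end{proof}

We extend $\om\mapsto\varphi_\om$ multiplicatively to a map $q\mapsto q(\varphi)$ from $\Sym^2U(Y)$ to $k(Z)$.

\begin{lemma}
\label{lem:quadric}
Under either assumption of Theorem \ref{theo2}, there is a minimal cover for which $q\mapsto q(\varphi)$ is injective.
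\end{lemma}

\begin{proof}
Let $Y$ be minimal, and suppose that $q(\varphi)=0$.
Let $P_1,\dots,P_n$ be the points of a general fibre, and define $w_i\in U(Y)^\vee$ by $w_i(\om)=\varphi_\om(P_i,P_n)$.
We view $q$ as a quadratic form on $U(Y)^\vee$.
It vanishes on all $w_i$ and all $w_i-w_j$, hence on the span of the $w_i$. This holds also for $p=2$.

If $n>\de$, take $Y$ from Lemma \ref{lem:rank}. Then the $w_i$ span $U(Y)^\vee$, so $q=0$.
Otherwise note that, since $p\mid n$, the functional $w_1+\dots+w_n$ is the evaluation of $(\Tr\om)/dt$.
So \eqref{eq:U} takes $q$ to the kernel of $\Sym^2N(C)\to H^0(\Omega_C^{\otimes2})$, and again $q=0$.
\end{proof}

\begin{prop}
\label{prop:mu}
Under either assumption of Theorem \ref{theo2}, and for every sufficiently large even $b$, there is a minimal cover in $\sH_{n,b}(C)$, over an extension of $k$, for which $\mu$ is injective.
\end{prop}

\begin{proof}
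Take $Y$ from Lemma \ref{lem:quadric}, and let $s\geq\de(\de+1)/2$.
We can choose $s$ general points $(P_i,Q_i)\in Z$ such that no non-zero $q(\varphi)$ vanishes at all of them.
Let $Y'$ be the minimal cover constructed from these pairs in \S\ref{ss:nodes}.
The degree of its different exceeds that of $Y$ by $2s$.

If $\mu_{Y'}$ were not injective, its kernel would contain an element
\[
\tilde q\in\Sym^2\bigl(\sN/(\pi^*N(C)\otimes k[[\eps]])\bigr)
\]
with non-zero reduction $q\in\Sym^2U(Y)$.
The curve $u=v$ through the $i$-th node is part of the relative different, and $\eps=u^2$ on it.
By Lemma \ref{lem:expansion} (a), the restriction of $\tilde q$ to this curve is
\[
\bigl(q(\varphi)(P_i,Q_i)\,u^2+O(u^3)\bigr)(du/u)^2.
\]
It has to vanish. So $q(\varphi)(P_i,Q_i)=0$ for all $i$, contrary to our choice.
\end{proof}

\subsection{Congruent modules}

For a polarized module $\La$, let $\Gamma_m(\La)$ be the group of symplectic automorphisms of the underlying $\WW$-module which are congruent to $1$ modulo $p^m$.
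The following is the polarized form of a lemma of Vasiu \cite[\S 3.2]{Va}; we include the short proof.

\begin{lemma}
\label{lem:congruent}
A polarized module congruent to $(\La,F)$ modulo $p^m$ is isomorphic to $(\La,\gamma F)$ for some $\gamma\in\Gamma_m(\La)$.
\end{lemma}

\begin{proof}
The symplectic group is smooth, so the given isomorphism modulo $p^m$ lifts to an isometry of $\WW$-modules.
We may thus assume that the second module is $(\La,F',V')$, with $F'\equiv F$ and $V'\equiv V$ modulo $p^m$.
Then $F'\La=F\La$ and $V'\La=V\La$, and $h=F'F^{-1}$ is a symplectic automorphism of $\La$.
Choose a decomposition $\La=A\oplus B$ into Lagrangian summands with $F\La=A\oplus pB$.
From $(h-1)F=F'-F$ and $V'(h-1)=V-V'$, we get
\[
(h-1)A\subset p^m\La,\qquad (h-1)\La\subset p^{m-1}A\oplus p^mB.
\]
Hence $h\equiv1+p^{m-1}T$ modulo $p^m$, where $TA=0$ and $TB\subset A$.
As $h$ is symplectic, the form $\langle T\cdot,\cdot\rangle$ on $B$ is symmetric modulo $p$, and we can choose $T$ so that it is symmetric.
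Then $h=\gamma_1(1+p^{m-1}T)$ with $\gamma_1\in\Gamma_m(\La)$.
Since $TF\La\subset pF\La$, the element $c=F^{-1}(1+p^{m-1}T)F$ lies in $\Gamma_m(\La)$.
Finally $F'=\gamma_1Fc$, so that $cF'c^{-1}=c\gamma_1F$.
\end{proof}

\begin{prop}
\label{prop:versal}
Let $Y\to C$ be a minimal cover with $\mu_Y$ injective.
Let $\xi$ be the generic Newton polygon of the modules $\La(\,\cdot\,/C)$ on the component of $\sH_{n,b}(C)$ through $Y$.
Then the Newton polygon of every polarized module congruent to $\La(C)$ modulo $p^m$ lies on or above $\xi$.
\end{prop}

\begin{proof}
Let $R_0$ be the complete local $k$-algebra which classifies the deformations of the quasi-polarized group $G(Y)$ to which the homomorphism $\pi^*:G(C)\to G(Y)$ extends, with $G(C)$ constant.
By Grothendieck--Messing theory \cite{Me}, a first order quasi-polarized deformation of $G(Y)$ is given by a symmetric bilinear form on $N(Y)$. If $\pi^*$ extends, this form kills $\pi^*N(C)$.
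So the cotangent space of $R_0$ is a quotient of $\Sym^2U(Y)$.

Let $R_1$ be the universal deformation ring of the cover, a power series ring.
Take the connected part of the $p$-divisible group of the universal Jacobian, modulo its multiplicative part.
This is a deformation of $G(Y)$ as above, so it gives a map $R_0\to R_1$.
By the Kodaira--Spencer formula of Lemma \ref{lem:GM} (a), the induced map from $\Sym^2U(Y)$ to the cotangent space of $R_1$ is $\pm\mu_Y$.
Since it is injective, $R_0$ is regular and $R_1$ is a power series ring over $R_0$.
Therefore:
\begin{equation}
\label{eq:lift}
\text{every local $k$-homomorphism $R_0\to k[[z]]$ extends to $R_1$.}
\end{equation}

Put $\La'=\La(Y/C)$.
By Proposition \ref{prop:glue} and Lemma \ref{lem:congruent}, it suffices to consider the modules $(\La',\gamma F)$ with $\gamma\in\Gamma_m(\La')$.
In a symplectic basis we can write
\[
\gamma=
\begin{pmatrix}1&0\\ p^mB_1&1\end{pmatrix}
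\begin{pmatrix}1+p^mB_0&0\\ 0&{}^t(1+p^mB_0)^{-1}\end{pmatrix}
\begin{pmatrix}1&p^mB_2\\ 0&1\end{pmatrix},
\]
with $B_1,B_2$ symmetric.
Multiplying each $B_i$ by the Teichm\"uller element $[z]$, we obtain a symplectic matrix $\gamma_z\equiv1 \pmod{p^m}$ over $W(k[z])$. It equals $1$ at $z=0$ and $\gamma$ at $z=1$.

Extend $\gamma_z$ by the identity on $\pi^*\La(C)$.
The orthogonal projection maps $\La(Y)$ into $p^{-m}\La'$, so the extension is a symplectic automorphism of $\La(Y)\otimes W(k[z])$.
Now take the constant display over $k[z]$ defined by $\La(Y)$, and compose its structure maps with $\gamma_z$.
The result is a polarized display, and $\pi^*$ is still a morphism to it from the constant display of $\La(C)$.
Its geometric fibres are isogenous to
\[
\La(C)\oplus(\La',\gamma_zF).
\]
As $\gamma_z\equiv 1$ modulo $p$ on $\La'$, they have no slope $0$ or $1$, so the display is nilpotent.
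By Zink's theory \cite{Zi}, it defines a quasi-polarized formal $p$-divisible group over $k[z]$, together with a homomorphism from $G(C)$.
Its fibre at $z=0$ is $G(Y)$.

Let $\xi'$ be the generic Newton polygon of $(\La',\gamma_zF)$.
By \eqref{eq:lift}, the completion of our family at $z=0$ comes from a deformation of the cover.
So $\xi'$ is the Newton polygon of $\La(\,\cdot\,/C)$ at some geometric point of the component.
Newton polygons rise under specialization \cite[Thm.~2.3.1]{Ka79}.
Thus $\xi'$ lies on or above $\xi$, and the polygon of $(\La',\gamma F)$, which is the fibre at $z=1$, lies on or above $\xi'$.
\end{proof}

\subsection{Proof of Theorem \ref{theo2}}

Let $b$ be even, and so large that \eqref{eq:bound} and Proposition \ref{prop:mu} apply.
Consider the primitive component through the cover given by that proposition, and let $\xi$ be the generic Newton polygon of $\La(Y/C)$ on it.
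By Theorem \ref{thm} (ii), applied to a general point over the original ground field, $\xi$ is the polygon of a module congruent to $\La(C)$ modulo $p^m$.
By Proposition \ref{prop:versal} it is the lowest such polygon.
So $\nu_m(C)$ exists and equals $\xi$.

On any other primitive component, the generic module $\La(Y/C)$ is again congruent to $\La(C)$ by Theorem \ref{thm} (ii). Its polygon therefore lies on or above $\nu_m(C)$.
The last assertion follows by specialization.
\qed

\section{Consequences}

We begin with the case of an elliptic base, where Theorem \ref{thm} needs no condition on the number of branch points.
For $n=2$ and $p>2$ the following statement is contained in \cite{CD}.

\begin{cor}
Let $E$ be an elliptic curve, and let $Y$ be a general member of any primitive component of $\sH_{n,b}(E)$.
If $E$ is ordinary, so is $Y$.
If $E$ is supersingular, then $Y$ has $p$-rank $g(Y)-1$ for $p\nmid n$, and $g(Y)-2$ for $p\mid n$.
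\end{cor}

When $n$ is sufficiently divisible by $p$, the congruence alone determines the Newton polygon, on every primitive component.

\begin{cor}
\label{cor:double}
In case (ii) of Theorem \ref{thm}, assume that $m\geq\de(C)/2$.
Then $G(Y)$ is isogenous to $G(C)\times G(C)$.
\end{cor}

\begin{proof}
By Nicole and Vasiu \cite{NV}, the isogeny class of a $p$-divisible group of dimension $d>0$ and codimension $c>0$ is determined by its truncation of level $\lceil cd/(c+d)\rceil$.
We apply this with $c=d=\de(C)$.
\end{proof}

At the other extreme, the Prym variety can lose all information on the slopes of $C$.

\begin{cor}
\label{cor:a=1}
Suppose that $C$ has $a$-number $1$, that $n>\de=\de(C)\geq2$, and that $p$ exactly divides $n$.
On the component given by Theorem \ref{theo2}, the slopes of the general Prym variety other than $0$ and $1$ are $1/\de$ and $(\de-1)/\de$, each taken $\de$ times.
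\end{cor}

\begin{proof}
By Oort's classification \cite{Oo01}, the local-local polarized modules of rank $2\de$ and $a$-number $1$ form a single congruence class modulo $p$, with elementary sequence $(0,1,\dots,\de-1)$.
Every symmetric Newton polygon of this rank without the slope $0$ occurs for such a module \cite{Oo00}.
The polygon in the statement is the lowest of these, so it is $\nu_1(C)$.
\end{proof}

\begin{ex}
\label{ex}
A principally polarized supersingular abelian threefold of $a$-number $1$ exists in every characteristic \cite{Oo00}.
It is indecomposable, hence it is the Jacobian of a curve $C$ of genus $3$ \cite{OU}.
Let $n\geq4$, and let $b$ be large and even.
On a suitable primitive component of $\sH_{n,b}(C)$, the general Prym variety has the following slopes besides $0$ and $1$:
\[
\begin{array}{c||c|c|c}
\text{degree} & p\nmid n & p\mid n,\ p^2\nmid n & p^2\mid n\\
\hline
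\text{slopes} & \text{none} & \frac13,\frac13,\frac13,\frac23,\frac23,\frac23 & \frac12,\frac12,\frac12,\frac12,\frac12,\frac12
\end{array}
\]
The three columns come from Theorem \ref{thm} (i), Corollary \ref{cor:a=1} and Corollary \ref{cor:double}.
The first and the last hold on all primitive components.
\end{ex}

\begin{rem}
\label{rem:imprimitive}
Let $b>0$. On an arbitrary component of $\sH_{n,b}(C)$, let $C'\to C$ be the maximal \'etale subcover of the generic member.
It is defined over $k$. The cover $Y\to C'$ is primitive and simple, and it has the same deformations as $Y\to C$.
So Theorem \ref{thm} applies with $C'$ in place of $C$, as soon as \eqref{eq:bound} holds for $Y\to C'$.
\end{rem}

\begin{rem}
\label{rem:open}
Two points are not settled here.
First, we prove Theorem \ref{theo2} for one primitive component, and we do not know whether there are others.
Secondly, suppose that $p\mid n$, that $n\leq\de(C)$, and that the forms in $N(C)$ satisfy a quadratic relation.
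Then Theorem \ref{thm} still gives the $p$-rank and the congruence, but we do not know in general whether the lowest compatible Newton polygon is attained.
\end{rem}

\end{document}
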